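\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UC}{\mathcal{U}_{\C}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Universally measurable operators and one-sided lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the universally measurable elements in the bidual of a separable
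\CA\ form the self-adjoint part of a \CA. We also give a nonseparable \CA\ for which
they are not closed under squares. This settles a question left open by Pedersen
in 1972. In the separable case, a universally measurable element is shown to agree, on one side of a
closed projection of almost full measure, with a left multiplier of no larger norm.
For an arbitrary \CA, we identify the largest \CA\ of universally measurable
operators and prove that it is closed under weak* limits of sequences.
\end{abstract}

\section{Introduction}

We consider the universally measurable elements in the bidual of a \CA\ $A$.
Following Pedersen (\cite{Pe1}, see also Section 4.3 of \cite{Pe2}), a self-adjoint element
$x\in A^{**}$ is called universally measurable if, for every state $\phi$ and every $\ep>0$,
there are an upper semicontinuous element $k$ and a lower semicontinuous element $h$ such that
$k\le x\le h$ and $\phi(h-k)<\ep$. Write $\U(A)$ for the set of these elements.
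If $A$ is commutative, they are the bounded real functions which are measurable for every
Radon measure, and it is elementary that they form an algebra. In general, Pedersen proved that $\U(A)$ is a
norm closed real vector space, that it is closed under strong limits of sequences, and that
the atomic representation is isometric on it. He left open whether $\U(A)$ is a Jordan
algebra, or equivalently, whether $x\in\U(A)$ implies $x^2\in\U(A)$. He did find a large Jordan
algebra inside $\U(A)$, and Brown \cite{Br2} later found the self-adjoint part of a large \CA\ inside it.
To our knowledge the question has stayed open, even for separable algebras.
We answer it here. If $A$ is separable, then $\U(A)+i\U(A)$ is a \CA\
(Theorem \ref{Tsep}). There is a nonseparable continuous trace algebra $A$ for which $\U(A)$ is not a Jordan
algebra (Theorem \ref{Tex}).

The difficulty is that squaring does not preserve order, and that the definition puts no bound on the norms of
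$h$ and $k$. Our way around it is a Lusin theorem, whose sharp norm bound comes from a lifting used in the work of Brown and Lin \cite{BL} on projective
Hilbert modules. They solve lifting problems for bounded module maps by passing from a
\CA\ $B$ to its quotient $qB$, where $q$ is a closed projection, and then returning to a left multiplier of $B$
with no increase in norm. The return is made by Brown's noncommutative Tietze theorem \cite{Br1}.
Our argument has two steps. First, up to a scalar and a small error, a lower semicontinuous element has the form $TT^*$,
where $T\colon l^2(A)\to A$ is a bounded module map. We lift $rT$ with almost the same norm, where now
$r$ is an arbitrary projection in $A^{**}$. This is possible after $r$ has been shrunk slightly, by the
Lusin theorem of Tomita and Sait\^o \cite{Sa}. It allows us to transfer
inequalities between measurable elements from a projection to its closure (Theorem \ref{Tclosure}).
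Second, when $A$ is separable, we use the transfer to make a measurable element $x$ into a module map $A\to qA$, for
a closed projection $q$ of almost full measure. The lifting used in \cite{BL} then gives a left multiplier $a$
with $qa=qx$ and $\|a\|\le\|x\|$. This bound does not depend on $\ep$, and it is what is needed to form products.

Much of the argument needs no separability. For every \CA\ $A$, we prove that
$\{x\in\U(A): x^2\in\U(A)\}$ is the self-adjoint part of a \CA. This set contains
every Jordan algebra lying in $\U(A)$, and so it contains the algebras of Pedersen and Brown. For its elements,
$h$ and $k$ may be chosen between $-\|x\|$ and $\|x\|$. It is also closed under
weak* limits of sequences. It follows that the $\Sigma^*$-envelope of Davies \cite{Da} always consists of
universally measurable operators.

Section 2 records some elementary properties of $\U(A)$. Section 3 contains the lifting results and
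the passage from a projection to its closure. In Section 4 we characterize the left multipliers of
$\U(A)+i\U(A)$ by a Lusin property. Section 5 answers Pedersen's question for separable algebras.
Section 6 deals with limits of sequences, and Section 7 gives the nonseparable example.

\section{Easy facts about universally measurable operators}

\begin{df}\label{DU}
Let $A$ be a \CA\ and put $\tilde A=A+\C1\subset A^{**}$. Positive functionals on $A$ are
identified with normal positive functionals on $A^{**}$. Denote by $\tilde A^m$ the set of
suprema in $A^{**}$ of bounded increasing nets in $\tilde A_{sa}$. When $A$ is unital we write $A^m$.

An element $x\in A^{**}_{sa}$ belongs to $\U(A)$ if, for every state $\phi$ and every $\ep>0$, there are
$h\in\tilde A^m$ and $k\in-\tilde A^m$ such that
\[
k\le x\le h\quad\text{and}\quad\phi(h-k)<\ep.
\]
The same then holds for every positive functional $\phi$. Put $\UC(A)=\U(A)+i\U(A)$.
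This is a self-adjoint set whose self-adjoint part is $\U(A)$.

A projection $p\in A^{**}$ is open if it is the supremum of an increasing net in $A_+$, and
$1-p$ is then called closed (\cite{Ak}). The left multipliers of $A$ form the algebra
$LM(A)=\{a\in A^{**}: aA\subset A\}$.
\end{df}

The following facts are known (see Section 4.3 of \cite{Pe2}).

\begin{prop}\label{Peasy}
Let $A$ be a \CA.

{\rm (1)} $\U(A)$ is a real vector space. It contains $\tilde A^m$, and hence all open and all closed projections.

{\rm (2)} $\tilde A\,\UC(A)\,\tilde A\subset\UC(A)$.

{\rm (3)} Let $x\in A^{**}_{sa}$. If for every state $\phi$ and every $\ep>0$ there are $u,w\in\U(A)$ with
$u\le x\le w$ and $\phi(w-u)<\ep$, then $x\in\U(A)$. In particular, $\U(A)$ is norm closed.
\end{prop}

\begin{proof}
The set $\tilde A^m$ is a convex cone, so $\U(A)$ is a vector space. If $a_\alpha\nearrow h$, then
$a_\alpha\le h\le h$ and $\phi(h-a_\alpha)\to0$. This gives (1).

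If $b\in\tilde A$, then $b\tilde A^mb^*\subset\tilde A^m$. Using the functional $\phi(b\,\cdot\,b^*)$, we get
$b\,\U(A)b^*\subset\U(A)$. Now (2) follows from the identity
$4bxc^*=\sum_{j=0}^3i^j(b+i^jc)x(b+i^jc)^*$.

For (3), take $k\le u$ and $h\ge w$ from the definition.
\end{proof}

\begin{lem}\label{Lsmall}
Let $y\in A^{**}$ and $C\ge0$. Suppose that, for every state $\phi$ and every $\ep>0$, there are
$p\in\U(A)$ and $E\in A^{**}$ such that
\[
0\le p\le1,\quad\phi(p)<\ep,\quad\|E\|\le C\quad\text{and}\quad y-pE\in\UC(A).
\]
Then $y\in\UC(A)$.
\end{lem}

\begin{proof}
Let $s=\ep^{1/2}$. Expanding $(s^{1/2}E\mp s^{-1/2}p)^*(s^{1/2}E\mp s^{-1/2}p)\ge0$, we obtain
\[
\pm\re(pE)\le d,\quad\text{where}\quad d=\tfrac12(sC^2+s^{-1}p)\in\U(A).
\]
So $\re y$ lies between the elements $\re(y-pE)-d$ and $\re(y-pE)+d$ of $\U(A)$. Since
$\phi(2d)<(C^2+1)\ep^{1/2}$, Proposition \ref{Peasy}(3) shows that $\re y\in\U(A)$.
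The same argument applies to $iy$.
\end{proof}

The next proposition reduces most questions to the unital case.

\begin{prop}\label{Punit}
Let $A$ be non-unital, let $A^+$ be its unitization, and write $(A^+)^{**}=A^{**}\oplus\C$. Then
$\U(A^+)=\U(A)\oplus\R$.
\end{prop}

\begin{proof}
The first coordinate map is normal and restricts to an isomorphism of $A^+$ onto $\tilde A$.
Hence it maps $(A^+)^m$ onto $\tilde A^m$, and $\U(A^+)$ into $\U(A)$.
The projection $0\oplus1$ is closed, so it lies in $\U(A^+)$. If $h\in\tilde A^m$, then
$h\oplus\lambda\in(A^+)^m$ for some real $\lambda$, and therefore $h\oplus0\in\U(A^+)$.
Now let $x\in\U(A)$ and let $\phi$ be a state of $A^+$. Choose $k\le x\le h$ as in Definition \ref{DU}
for $\phi|_A$. Then $k\oplus0\le x\oplus0\le h\oplus0$, and Proposition \ref{Peasy}(3) gives $x\oplus0\in\U(A^+)$.
\end{proof}

\section{Closed projections and lifting}

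The main result of this section is Theorem \ref{Tclosure}.
We begin with the lifting theorem on which the proof of Theorem 5.3 of \cite{BL} rests.

\begin{thm}[3.11 of \cite{Br1}]\label{Tlift}
Let $B$ be a $\sigma$-unital \CA\ and let $q\in B^{**}$ be a closed projection.
If $y\in qB^{**}$ and $yB\subset qB$, then there is $a\in LM(B)$ such that $qa=y$ and $\|a\|=\|y\|$.
\end{thm}

For the rest of this section, $A$ is a unital \CA, $\phi$ is a state of $A$, and $r$ is an arbitrary projection in $A^{**}$.

\begin{df}\label{Dclosure}
The closure $\bar r$ of $r$ is the smallest closed projection above $r$ (\cite{Ak}). Equivalently, $1-\bar r$ is the open
projection of the closed right ideal $\{b\in A: rb=0\}$. Thus $r'\le r$ implies $\bar r'\le\bar r$, and
\begin{equation}\label{Ekill}
b\in A\ \text{ and }\ rb=0\quad\Longrightarrow\quad\bar rb=0.
\end{equation}
Denote by $F(r)$ the set of states $\psi$ with $\psi(r)=1$. By a theorem of Effros and Prosser
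(\cite{Ef}, see also Sections 3.10 and 3.11 of \cite{Pe2}), the weak* closed faces of the state space are exactly the sets $F(q)$ with $q$ a closed projection.
Since $F(r)\subset F(q)$ implies $r\le q$, every weak* closed face which contains $F(r)$ contains $F(\bar r)$.
\end{df}

\begin{lem}\label{Lcheb}
Let $g\in A^{**}_+$ and $\eta>0$. There is a projection $r'\le r$ such that
\[
\|r'gr'\|\le\eta\quad\text{and}\quad\phi(r-r')\le\phi(rgr)/\eta.
\]
\end{lem}

\begin{proof}
Let $r'$ be the spectral projection of $rgr$ in $rA^{**}r$ for the interval $[0,\eta]$.
Then $r-r'\le rgr/\eta$.
\end{proof}

The next lemma is the Lusin theorem of Tomita and Sait\^o (\cite{Sa}, see also Section 2.7 of \cite{Pe2}).
Note that the projection it produces need not be closed.

\begin{lem}\label{LST}
Let $y\in A^{**}$ and $\ep,\dt>0$. There are a projection $r'\le r$ and $a\in A$ such that
\[
\phi(r-r')<\ep,\quad r'a=r'y\quad\text{and}\quad\|a\|\le\|ry\|+\dt.
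\]
\end{lem}

\begin{proof}
Put $r_0=r$ and $y_0=ry$. Suppose that $r_n$ and $y_n$ have been defined. By the Kaplansky density
theorem, there is $a_n\in A$ with $\|a_n\|\le\|y_n\|$ and
\[
\phi\big(r_n(y_n-a_n)(y_n-a_n)^*r_n\big)<\ep\dt^28^{-n-1}.
\]
Lemma \ref{Lcheb} gives $r_{n+1}\le r_n$ such that $\phi(r_n-r_{n+1})<\ep2^{-n-1}$ and
$y_{n+1}=r_{n+1}(y_n-a_n)$ has norm at most $\dt2^{-n-1}$.
Put $r'=\inf r_n$ and $a=\sum_{n\ge0}a_n$. Then
$r'(y-a_0-\cdots-a_{n-1})=r'y_n\to0$, and the lemma follows.
\end{proof}

In the following proof, the row $T=(t_0,t_1,\dots)$ is a bounded module map from $l^2(A)$ to $A$, and the
row $(s_0,s_1,\dots)$ is a lift of $r'T$ whose norm is not much more than $\|rT\|$.

\begin{lem}\label{Llsc}
Let $h\in A^m$ and $\lambda\in\R$, and suppose that $rhr\le\lambda r$. For any $\ep,\dt>0$, there is a
projection $r'\le r$ such that $\phi(r-r')<\ep$ and, with $q=\bar r'$,
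\[
qhq\le(\lambda+\dt)q.
\]
\end{lem}

\begin{proof}
We may assume that $r\ne0$. Adding the same scalar to $h$ and $\lambda$, we may also assume that $h$ is the supremum of an increasing net
of positive elements of $A$. Then $\lambda\ge0$. Put $\eta=\dt/3$.

Given a projection $e\in A^{**}$, the number $\phi(e(h-a)e)$ tends to zero as $a$ runs through the net.
So, by Lemma \ref{Lcheb} and induction, we can choose $a_1\le a_2\le\cdots$ from the net and
projections $r=r_0\ge r_1\ge\cdots$ such that
\begin{equation}\label{Etail}
\phi(r_{n-1}-r_n)<\ep2^{-n-1}\quad\text{and}\quad\|r_n(h-a_n)r_n\|\le\eta2^{-n},\quad n\ge1.
\end{equation}
Put $r_\infty=\inf r_n$, $t_0=a_1^{1/2}$, and $t_n=(a_{n+1}-a_n)^{1/2}$ for $n\ge1$. Then
\[
a_n=\sum_{j=0}^{n-1}t_jt_j^*,\quad\|r_\infty t_0\|^2\le\lambda\quad\text{and}\quad
\|r_\infty t_n\|^2\le\eta2^{-n},\quad n\ge1.
\]
Apply Lemma \ref{LST} to $t_0,t_1,\dots$ in turn, starting from $r_\infty$ and
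shrinking the projection at each step. Taking the infimum of these projections, we obtain $r'\le r_\infty$ with
$\phi(r_\infty-r')<\ep/2$, and elements $s_n\in A$ such that
\[
r's_n=r't_n\ \ (n\ge0),\quad\|s_0\|^2\le\lambda+\eta\quad\text{and}\quad\|s_n\|^2\le\eta2^{1-n}\ \ (n\ge1).
\]
Thus $\phi(r-r')<\ep$. The series $c=\sum_{n\ge0}s_ns_n^*$ converges in $A$, and $\|c\|\le\lambda+\dt$.

Let $q=\bar r'$. It suffices to prove that $qhq=qcq$. By \eqref{Ekill}, $qs_n=qt_n$ for all $n$. Hence
$qa_nq\to qcq$ in norm. Since $a_n\le h$, we have $qcq\le qhq$. By \eqref{Etail}, we also have $r'cr'=r'hr'$.
Therefore the function $\psi\mapsto\psi(h-c)$ on the state space is nonnegative on $F(q)$ and vanishes on $F(r')$.
This function is affine and lower semicontinuous. So its zero set in $F(q)$ is a weak* closed face of the state space
which contains $F(r')$. By Definition \ref{Dclosure}, this zero set is all of $F(q)$. Hence $q(h-c)q=0$.
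\end{proof}

\begin{thm}\label{Tclosure}
Let $z_j\in\U(A)$ and $\lambda_j\in\R$, and suppose that $rz_jr\le\lambda_jr$ for $j=1,2,\dots$.
For any $\ep>0$, there is a projection $r'\le r$ such that $\phi(r-r')<\ep$ and, with $q=\bar r'$,
\[
qz_jq\le\lambda_jq\quad\text{for all }j.
\]
\end{thm}

\begin{proof}
First let $z\in\U(A)$, let $e$ be a projection with $eze\le\lambda e$, and let $\sigma,\dt>0$.
Applying Definition \ref{DU} to the positive functional $\phi(e\,\cdot\,e)$, we find $h\in A^m$ such that
\[
h\ge z\quad\text{and}\quad\phi(e(h-z)e)<\sigma\dt.
\]
By Lemma \ref{Lcheb}, there is $e_1\le e$ with $\phi(e-e_1)<\sigma$ and $\|e_1(h-z)e_1\|\le\dt$.
Then $e_1he_1\le(\lambda+\dt)e_1$. By Lemma \ref{Llsc}, there is $e_2\le e_1$ such that
\begin{equation}\label{Estep}
\phi(e-e_2)<2\sigma\quad\text{and}\quad\bar e_2z\bar e_2\le\bar e_2h\bar e_2\le(\lambda+2\dt)\bar e_2.
\end{equation}

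Now list all pairs $(j,m)$ of positive integers in a sequence, and put $r_0=r$. If $(j,m)$ is the $n$-th pair, apply \eqref{Estep} with
$e=r_{n-1}$ to obtain $r_n\le r_{n-1}$ such that
\[
\phi(r_{n-1}-r_n)<\ep2^{-n}\quad\text{and}\quad\bar r_nz_j\bar r_n\le(\lambda_j+1/m)\bar r_n.
\]
Let $r'=\inf r_n$ and $q=\bar r'$. Since $q\le\bar r_n$ for every $n$, we have
$qz_jq\le(\lambda_j+1/m)q$ for all $j$ and $m$.
\end{proof}

\begin{rem}
One cannot take $r'=r$, even if $A=C([0,1])$. Let $r$ be the sum of the minimal projections at the
rational points, and let $z=1-r$. Then $z\in\U(A)$ and $rzr=0$, but $\bar r=1$.
\end{rem}

\section{Left multipliers and Lusin's theorem}

We now determine which elements of $A^{**}$ preserve measurability under multiplication.

\begin{df}\label{DL}
For a \CA\ $A$, put
\[
\Lm(A)=\{x\in A^{**}: x\,\UC(A)\subset\UC(A)\}\quad\text{and}\quad\Mm(A)=\Lm(A)\cap\Lm(A)^*.
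\]
Since $\UC(A)$ is a norm closed subspace containing $1$, the set $\Lm(A)$ is a norm closed algebra, and $\Mm(A)$ is a \CA.
By Proposition \ref{Peasy},
\[
\tilde A\subset\Mm(A)\subset\Lm(A)\subset\UC(A).
\]
If $A$ is non-unital, then $\Lm(A^+)=\Lm(A)\oplus\C$ by Proposition \ref{Punit}.
\end{df}

The equivalence of (1) and (2) below is a measurable counterpart of the way in which multipliers are recognized among
quasi-multipliers in \cite{AP}.

\begin{thm}\label{TLusin}
Let $A$ be a unital \CA\ and $x\in A^{**}$. The following conditions are equivalent.

{\rm (1)} $x\in\Lm(A)$.

{\rm (2)} $x\in\UC(A)$ and $xx^*\in\U(A)$.

{\rm (3)} For every state $\phi$ and every $\ep>0$, there is a closed projection $q$ such that
$\phi(1-q)<\ep$ and $qx\in qA$.

{\rm (4)} For every state $\phi$ and every $\ep>0$, there are a closed projection $q$ and $a\in A$ such that
$\phi(1-q)<\ep$, $qx=qa$ and $\|a\|\le\|x\|$.
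\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): We have $x\in\UC(A)$. Hence $x^*\in\UC(A)$, and so $xx^*\in\UC(A)$.

(2) $\Rightarrow$ (3): By Lemma \ref{LST}, there are a projection $r$ and $b\in A$ with $\phi(1-r)<\ep/2$ and $r(x-b)=0$.
By Proposition \ref{Peasy}, the element
\[
z=(x-b)(x-b)^*=xx^*-xb^*-bx^*+bb^*
\]
belongs to $\U(A)$. Since $rzr=0$, Theorem \ref{Tclosure} gives $r'\le r$ with $\phi(r-r')<\ep/2$ such that
$qzq\le0$ for $q=\bar r'$. Thus $qx=qb$, and $\phi(1-q)\le\phi(1-r')<\ep$.

(3) $\Rightarrow$ (4): Apply Theorem \ref{Tlift} to $y=qx$, and note that $LM(A)=A$.

(4) $\Rightarrow$ (1): Let $w\in\UC(A)$. Given $\phi$ and $\ep$, take $q$ and $a$ as in (4).
Put $p=1-q$ and $E=(x-a)w$. Then $pE=E$, and hence
\[
xw-pE=aw\in\UC(A)\quad\text{and}\quad\|E\|\le2\|x\|\|w\|.
\]
This bound is independent of $\phi$ and $\ep$. By Lemma \ref{Lsmall}, $xw\in\UC(A)$.
\end{proof}

\begin{cor}\label{Clargest}
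Let $A$ be any \CA. Then
\[
\Mm(A)_{sa}=\{x\in\U(A): x^2\in\U(A)\}.
\]
Moreover, $\Mm(A)$ contains every $*$-subalgebra of $A^{**}$ which lies in $\UC(A)$, and
$\Mm(A)_{sa}$ contains every Jordan subalgebra of $A^{**}_{sa}$ which lies in $\U(A)$.
\end{cor}

\begin{proof}
By Proposition \ref{Punit}, conditions (1) and (2) of Theorem \ref{TLusin} are equivalent for non-unital $A$ as well.
All three assertions follow from this equivalence.
\end{proof}

\begin{cor}\label{Cbounded}
Let $A$ be any \CA\ and let $x\in\Mm(A)_{sa}$. Then the elements $h$ and $k$ in Definition \ref{DU} can be chosen so that
\[
-\|x\|\le k\le x\le h\le\|x\|.
\]
\end{cor}

\begin{proof}
Passing to $x\oplus0$ if necessary, we may assume that $A$ is unital. We may also assume that $\|x\|=1$.
Put $y=(1-x)^{1/2}\in\Mm(A)$. Apply Theorem \ref{TLusin} to $y$ and the positive functional $\phi(y\,\cdot\,y)$.
We obtain a closed projection $q$ and $b\in A$ such that $qy=qb$ and $\phi(y(1-q)y)<\ep/2$. Put
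\[
h=1-yqy=1-b^*b+b^*(1-q)b\in A^m.
\]
Then $h\le1$ and $h-x=y(1-q)y$. So $h\ge x$ and $\phi(h-x)<\ep/2$.
The same construction for $-x$ gives $-k$.
\end{proof}

\section{Separable \CA s}

This section gives the positive answer to Pedersen's question. The hypothesis of the theorem holds
if $A$ is separable. It also holds if $A$ is commutative, or if $A=C(X)\otimes B$ with $X$ an arbitrary compact Hausdorff space and $B$ separable.
The proof is modeled on the theorem of Pettis \cite{Pt}, by which a weakly measurable function with values in a separable Banach space is strongly measurable.

\begin{thm}\label{Tsep}
Let $A$ be a \CA. Suppose that there is a sequence $\{b_j\}$ in $\tilde A$ such that the elements $b_jz$, with $z$ in the center of $A^{**}$,
span a weak* dense subspace of $A^{**}$. Then
\[
\UC(A)=\Lm(A)=\Mm(A).
\]
In particular, if $A$ is separable, then $\U(A)$ is the self-adjoint part of a \CA.
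\end{thm}

\begin{proof}
If $A$ is non-unital, then $A^+$ satisfies the same hypothesis, with $1$ added to the sequence. So, by Proposition \ref{Punit}, we may assume that $A$ is unital.

Let $x\in\UC(A)$. We verify condition (3) of Theorem \ref{TLusin}. Fix a state $\phi$ and $\ep>0$.
By Lemma \ref{LST}, there are a projection $r$ and $a\in A$ such that $\phi(1-r)<\ep/2$ and $ry=0$, where $y=x-a$.
By Proposition \ref{Peasy}, $yb_j\in\UC(A)$, and we have $ryb_jr=0$ for all $j$.
Apply Theorem \ref{Tclosure}, with all constants $\lambda_j$ equal to zero, to the countable family
\[
\pm\re(yb_j),\quad\pm\im(yb_j),\qquad j=1,2,\dots.
\]
We obtain a closed projection $q$ with $\phi(1-q)<\ep$ such that $qyb_jq=0$ for all $j$.
Then $qyb_jzq=0$ for every central element $z$. By the hypothesis and weak* continuity,
\[
qywq=0\quad\text{for all }w\in A^{**}.
\]
Taking $w=y^*$, we get $qy=0$. That is, $qx=qa$.

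Therefore $\UC(A)=\Lm(A)$. Since $\UC(A)$ is self-adjoint, it is equal to $\Mm(A)$.
\end{proof}

For separable algebras, with or without a unit, measurability now has the following description.

\begin{cor}\label{Cmodule}
Let $A$ be a separable \CA\ and $x\in A^{**}$. The following conditions are equivalent.

{\rm (1)} $x\in\UC(A)$.

{\rm (2)} For every state $\phi$ and every $\ep>0$, there is a closed projection $q$ such that
$\phi(1-q)<\ep$ and $qxA\subset qA$.

{\rm (3)} For every state $\phi$ and every $\ep>0$, there are a closed projection $q$ and $a\in LM(A)$ such that
$\phi(1-q)<\ep$, $qx=qa$ and $\|a\|\le\|x\|$.
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2): If $A$ is unital, this follows from Theorems \ref{Tsep} and \ref{TLusin}. Otherwise, apply these theorems to
$x\oplus0\in\UC(A^+)$. The first coordinate of a closed projection in $(A^+)^{**}$ is closed in $A^{**}$, because the
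product of an open projection with the central open projection $1\oplus0$ is open.
So we obtain a closed projection $q\in A^{**}$ with $\phi(1-q)<\ep$ and $qx\in q\tilde A$.

(2) $\Rightarrow$ (3): This is Theorem \ref{Tlift}.

(3) $\Rightarrow$ (1): We first check that $LM(A)\subset\UC(A)$. If $a\in LM(A)$ and $e$ belongs to an approximate identity of $A$, then
$a^*-(1-e)a^*=(ae)^*\in A$. So Lemma \ref{Lsmall}, with $p=1-e$ and $E=a^*$, gives $a^*\in\UC(A)$.
Now take $q$ and $a$ as in (3), and apply Lemma \ref{Lsmall} to $x$, with $p=1-q$ and $E=x-a$.
\end{proof}

\begin{rem}
Let $H$ be a countably generated Hilbert module over a separable \CA, and let $A=K(H)$.
By \cite{Li}, $LM(A)$ is the algebra of all bounded module maps on $H$. So an element of $K(H)^{**}$ is
universally measurable exactly when it agrees with a bounded module map of no larger norm on closed projections
of almost full measure, in the sense of (3).
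\end{rem}

\section{Sequential limits}

The algebras of Section 4 are closed under limits of sequences in the weak* topology, and not only in the strong topology.

\begin{thm}\label{Tseq}
Let $A$ be any \CA. If $x_n\in\Lm(A)$ and $x_n\to x$ in the weak* topology of $A^{**}$, then $x\in\Lm(A)$.
The same is true for $\Mm(A)$.
\end{thm}

\begin{proof}
We may assume that $A$ is unital. Fix a state $\phi$ and $\ep>0$. By Lemma \ref{LST}, there are a projection $r_0$ and $a\in A$
with $\phi(1-r_0)<\ep/3$ and $r_0x=r_0a$.

Let $C_n$ be the convex hull of $\{x_m: m\ge n\}$. The weak* closure of a convex set is equal to its $\sigma$-strong* closure.
So, given a projection $r_{n-1}$, we can choose $y_n\in C_n$ which makes
$\phi(r_{n-1}(y_n-x)(y_n-x)^*r_{n-1})$ as small as we wish. By Lemma \ref{Lcheb} and induction, we obtain
$y_n\in C_n$ and $r_n\le r_{n-1}$ such that
\[
\phi(r_{n-1}-r_n)<\ep2^{-n}/3\quad\text{and}\quad\|r_n(y_n-x)\|^2\le1/n.
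\]
Put $r=\inf r_n$ and $z_n=(y_n-a)(y_n-a)^*$. Since $y_n-a\in\Lm(A)$, we have $z_n\in\U(A)$.
Since $rx=ra$, we have $rz_nr\le r/n$. By Theorem \ref{Tclosure}, there is a closed projection $q$ with $\phi(1-q)<\ep$ such that
\[
\|q(y_n-a)\|^2\le1/n\quad\text{for all }n.
\]
But $y_n\to x$ in the weak* topology. Hence $qx=qa$, and $x\in\Lm(A)$ by Theorem \ref{TLusin}.
The statement for $\Mm(A)$ follows by taking adjoints.
\end{proof}

Recall that the $\Sigma^*$-envelope of $A$ is the smallest subset of $A^{**}$ which contains $A$ and is closed under weak* limits of sequences (\cite{Da}).

\begin{cor}\label{Cdavies}
{\rm (1)} For every \CA\ $A$, the $\Sigma^*$-envelope of $A$ is contained in $\UC(A)$.

{\rm (2)} If $A$ is separable, then $\UC(A)$ is closed under weak* limits of sequences.
It contains all bounded Borel functions of its normal elements, and the partial isometries in the polar decompositions of its elements.
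\end{cor}

\begin{proof}
By Theorem \ref{Tseq}, the $\Sigma^*$-envelope lies in $\Mm(A)$. This gives (1).
If $A$ is separable, then $\UC(A)=\Mm(A)$ is a unital \CA\ which is closed under weak* limits of sequences.
So it is closed under the Borel functional calculus. The partial isometry of $x$ is the weak* limit of $x(1/n+|x|)^{-1}$.
\end{proof}

\section{A nonseparable example}

We finish by showing that the hypothesis of Theorem \ref{Tsep} cannot be removed. The example is an operator version of the
classical function $t\mapsto\xi_t$, from $[0,1]$ to the standard basis of $l^2([0,1])$, which is weakly but not strongly measurable.

\begin{thm}\label{Tex}
Let $I=[0,1]\sqcup\{*\}$ and $A=C([0,1])\otimes K(l^2(I))$. There is $x\in\U(A)$ such that $x^2\notin\U(A)$.
In particular, $\U(A)$ is not a Jordan algebra. The same holds for the unitization of $A$.
\end{thm}

\begin{proof}
Let $\{\xi_i\}_{i\in I}$ be the standard basis of $l^2(I)$, and let $u_{i,j}\in A$ be the constant functions
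given by the matrix units. Then $\sum_{i\in I}u_{i,i}=1$ strongly in $A^{**}$. For $t\in[0,1]$, let $d_t$ be the
central closed projection complementary to the ideal of functions which vanish at $t$. The projections $d_t$ are mutually orthogonal.
So the partial isometries $d_tu_{t,*}$ have mutually orthogonal initial projections and mutually orthogonal range projections. Define, as a strongly convergent sum,
\[
v=\sum_{t\in[0,1]}d_tu_{t,*},
\]
and put $x=v+v^*$.

We first show that $x\in\U(A)$. For a finite set $G\subset[0,1]$, put
\[
p_G=1-u_{*,*}-\sum_{t\in G}u_{t,t}\in\tilde A.
\]
For each state $\phi$, we have $\phi(p_G)\to0$ as $G$ increases. Moreover, by Proposition \ref{Peasy},
\[
v-p_Gv=\sum_{t\in G}d_tu_{t,*}\in\UC(A).
\]
By Lemma \ref{Lsmall}, $v\in\UC(A)$. Hence $x\in\U(A)$.

Since $v^2=0$, we have
\[
x^2=v^*v+vv^*=\sum_{t\in[0,1]}d_t(u_{*,*}+u_{t,t}).
\]
Define states of $A$ by
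\[
\psi_t(a)=\langle a(t)\xi_*,\xi_*\rangle\quad\text{and}\quad\phi(a)=\int_0^1\psi_t(a)\,dt.
\]
Then $\psi_t(d_t)=\psi_t(u_{*,*})=1$, and so $\psi_t(x^2)=1$ for all $t$. On the other hand, $\phi(d_t)=0$ for all $t$,
since the restriction of $\phi$ to the ideal of functions vanishing at $t$ has norm one. By normality, $\phi(x^2)=0$.

Suppose that $k\le x^2\le h$, where $h$ is the supremum of a bounded increasing net $\{a_\alpha\}$ in $\tilde A_{sa}$.
The functions $t\mapsto\psi_t(a_\alpha)$ are continuous, and they increase to $\psi_t(h)\ge1$.
Given $\eta>0$, the compactness of $[0,1]$ provides an $\alpha$ such that $\psi_t(a_\alpha)>1-\eta$ for all $t$. Hence
$\phi(h)\ge\phi(a_\alpha)\ge1-\eta$. It follows that $\phi(h)\ge1$, while $\phi(k)\le\phi(x^2)=0$.
Therefore $\phi(h-k)\ge1$, and $x^2\notin\U(A)$.

The statement for the unitization follows from Proposition \ref{Punit}.
\end{proof}

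\begin{rem}
The argument used for $v$ also shows that $vv^*\in\U(A)$. Hence $v^*v\notin\U(A)$.
So $v\in\Lm(A)$ and $v^*\notin\Lm(A)$, and for this algebra both inclusions
$\Mm(A)\subset\Lm(A)\subset\UC(A)$ are strict.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ak} C. A. Akemann, {\em The general Stone--Weierstrass problem},
J. Funct. Anal. {\bf 4} (1969), 277--294.

\bibitem{AP} C. A. Akemann and G. K. Pedersen, {\em Complications of semicontinuity in $C^*$-algebra theory},
Duke Math. J. {\bf 40} (1973), 785--795.

\bibitem{Br1} L. G. Brown, {\em Semicontinuity and multipliers of $C^*$-algebras},
Canad. J. Math. {\bf 40} (1988), 865--988.

\bibitem{Br2} L. G. Brown, {\em Large $C^*$-algebras of universally measurable operators},
Q. J. Math. {\bf 65} (2014), 851--855.

\bibitem{BL} L. G. Brown and H. Lin, {\em Projective Hilbert modules and sequential approximations},
arXiv preprint, January 2023.

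\bibitem{Da} E. B. Davies, {\em On the Borel structure of $C^*$-algebras},
Comm. Math. Phys. {\bf 8} (1968), 147--163.

\bibitem{Ef} E. G. Effros, {\em Order ideals in a $C^*$-algebra and its dual},
Duke Math. J. {\bf 30} (1963), 391--411.

\bibitem{Li} H. Lin, {\em Bounded module maps and pure completely positive maps},
J. Operator Theory {\bf 26} (1991), 121--138.

\bibitem{Pe1} G. K. Pedersen, {\em Applications of weak* semicontinuity in $C^*$-algebra theory},
Duke Math. J. {\bf 39} (1972), 431--450.

\bibitem{Pe2} G. K. Pedersen, {\em $C^*$-Algebras and Their Automorphism Groups},
Academic Press, London, 1979.

\bibitem{Pt} B. J. Pettis, {\em On integration in vector spaces},
Trans. Amer. Math. Soc. {\bf 44} (1938), 277--304.

\bibitem{Sa} K. Sait\^o, {\em Non-commutative extension of Lusin's theorem},
T\^ohoku Math. J. {\bf 19} (1967), 332--340.

\end{thebibliography}

\end{document}
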